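\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{citecolor=blue, linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\myc}{\mathfrak{c}}
\newcommand{\mode}{\,\mathrm{mod}^*\,}
\DeclareMathOperator{\dist}{dist}

\title{The weighted large sieve through exponential damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2010]{Primary: 11N35, 11N36}
\keywords{Large sieve inequality, Weighted large sieve, Farey fractions}

\begin{abstract}
  We give a short proof of Ramar\'e's weighted large sieve, and lower
  the constant $\myc=0.898\cdots$ in its weights $N+\myc q(q+Q)$
  to~$3/4$. The proof rests on the Fourier transform of an exponential
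  and on one telescoping sum. It uses no extremal function, no Hilbert
  inequality and no numerical computation.
\end{abstract}

\maketitle

\section{Introduction and results}

The large sieve was introduced by Yu.\,V.~Linnik in~\cite{Linnik} and
received its standard arithmetical form from H.\,L.~Montgomery
in~\cite{Montgomery68}; the survey~\cite{Montgomery78} tells its
history. In~\cite{MV73}, H.\,L.~Montgomery \& R.\,C.~Vaughan sharpened
it by giving each modulus a weight of its own. Recently,
O.~Ramar\'e obtained in~\cite{Ramare} a second weighted sieve, which is
better than theirs at the small moduli. We prove here, by a direct
calculation, an inequality that contains both.

Throughout, $M$, $N\ge0$ and $Q\ge1$ are real numbers, and
$I=[M,M+N]$. We write $e(x)=e^{2\pi i x}$, and $a\mode q$ means that
$a$ runs over the invertible classes modulo~$q$.

\subsection*{A first general result}
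Here is what we obtain for the classical sieve problem.

\begin{cor}
  \label{classical}
  For each prime $p\le Q$, let $\mathcal{L}_p$ be a proper subset
  of~$\Z{p}$. The number $Z$ of integers of $I$ that avoid every
  $\mathcal{L}_p$ satisfies
  \begin{equation*}
    Z\sum_{q\le Q}\frac{\mu^2(q)}{N+\frac34 q(q+Q)}
    \prod_{p|q}\frac{|\mathcal{L}_p|}{p-|\mathcal{L}_p|}\le 1.
  \end{equation*}
\end{cor}

In place of $\frac34q(q+Q)$, Corollary~1.2 of~\cite{Ramare} has
$\myc q(q+Q)$ with $\myc=0.898\,678\cdots$, and Corollary~1
of~\cite{MV73} has $\frac32qQ$. Both are at least as large as
$\frac34q(q+Q)$ for every $q\le Q$. The factor $3/2$ comes from the
weighted Hilbert inequality of~\cite{MV74}. E.~Preissmann lowered it
to $1.315\cdots$ in~\cite{Preissmann}; the resulting weight is better
than ours when $q$ is close to $Q$, and worse when $q\le 3Q/4$.
B.~Rodgers showed in~\cite{Rodgers} that the factor in this Hilbert
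inequality cannot be lowered to~$1$. Even $qQ$ would exceed
$\myc q(q+Q)$ when $q\le Q/10$.

\subsection*{On the method}
The proof in~\cite{Ramare} attaches to each fraction $a/q$ a
Beurling--Selberg majorant of $I$, with a spectrum so narrow that
distinct fractions are exactly orthogonal. The difficulty is then
concentrated in the $L^2$-norm of this majorant. It is bounded in
Sections~3 and~4 of that paper, by means of Vaaler's formula for the
Fourier transform and of four lemmas that draw on plots and numerical
integration.

We give up exact orthogonality. Our cut-off equals~$1$ on $I$ and
decays exponentially outside, at a rate proportional to $1/(qQ)$. The
product of two such cut-offs is a third one, so a single elementary
integral controls all the scalar products. Once the fractions $a'/q'$
are sorted according to the value of $a'q-aq'$, their total interaction
with $a/q$ is bounded by summing an arithmetic progression.

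Several of the ingredients are borrowed. The frame of the proof is
A.~Selberg's form of the Bessel inequality, a relative of I.~Schur's
test~\cite{Schur}. E.~Bombieri used it in~\cite{Bombieri}, with one
cut-off common to all the points, to prove an unweighted large sieve
inequality. The idea of letting the cut-off depend on $q$ is taken
from~\cite{Ramare}. Hilbert forms with a variable exponential damping
were studied by H.\,L.~Montgomery \& J.\,D.~Vaaler
in~\cite{MontgomeryVaaler}, and sorting fractions by a determinant is a
standard device. Finally, the positive quadratic form that we bound is
of the kind met inside the proofs of~\cite{MV74} and~\cite{Preissmann};
see W.~Yangjit's account~\cite{Yangjit}. What we add is that
exponential cut-offs lead straight to this form, and that at Farey
fractions it can be bounded one row at a time, with a good enough
constant.

\subsection*{A more general result}
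We now adopt the setting of~\cite{Ramare}. For each $q\le Q$, let
$\K_q$ be a non-empty subset of $\Z{q}$. The sequence $(\K_q)_{q\le Q}$
is \emph{multiplicative} when the Chinese Remainder Theorem identifies
$\K_q$ with $\prod_{p^\nu\|q}\K_{p^\nu}$. It is \emph{consistent} when
reduction modulo $d$ maps $\K_q$ onto $\K_d$ for every $d|q$. It
satisfies the \emph{Johnsen--Gallagher condition} when, for every
$d|q$, all the fibres of this map have $|\K_q|/|\K_d|$ elements. For
such a sequence, $d/|\K_d|$ is a multiplicative function of~$d$, and we
set
\begin{equation}
  \label{defg}
  g(q)=\prod_{p^\nu\|q}
  \biggl(\frac{p^\nu}{|\K_{p^\nu}|}-\frac{p^{\nu-1}}{|\K_{p^{\nu-1}}|}\biggr)
  =\sum_{d|q}\mu(q/d)\frac{d}{|\K_d|}.
\end{equation}
Our main theorem is the following.

\begin{thm}
  \label{main}
  Let $(\K_q)_{q\le Q}$ be consistent and multiplicative, and let it
  satisfy the Johnsen--Gallagher condition. Let $(u_n)_{n\in I}$ be
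  complex numbers such that $u_n=0$ unless $n\in\K_q$ for every
  $q\le Q$. Then
  \begin{equation*}
    \Bigl|\sum_{n}u_n\Bigr|^2\le \frac{1}{L(Q)}\sum_n|u_n|^2,
    \quad\text{where}\quad
    L(Q)=\sum_{q\le Q}\frac{g(q)}{N+\frac34q(q+Q)}.
  \end{equation*}
\end{thm}

Since $g\ge0$ and $3/4<\myc$, this contains the main theorem
of~\cite{Ramare}, namely Theorem~1.3 therein. The asymptotic
refinements of that paper (its Theorems~1.1, 1.4 and~1.5) rest on a
further regularity argument and are not considered here.

\subsection*{A stronger result without sieving conditions}
We deduce Theorem~\ref{main} from an inequality that holds for
arbitrary sequences.

\begin{thm}
  \label{analytic}
  Let $(u_n)_{n\in I}$ be complex numbers and let
  $S(\alpha)=\sum_nu_ne(n\alpha)$. Then
  \begin{equation*}
    \sum_{q\le Q}\frac{1}{N+\frac34q(q+Q)}\sum_{a\mode q}|S(a/q)|^2
    \le\sum_n|u_n|^2.
  \end{equation*}
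\end{thm}

No result of the papers cited above is assumed in what follows.

\section{A local lower bound}

The next lemma is known. It goes back to~\cite{Montgomery68} for
square-free moduli, and to J.~Johnsen~\cite{Johnsen} and
P.\,X.~Gallagher~\cite{Gallagher} for prime powers. We include a
condensed version of the argument of \cite[Section~2]{Ramare}.

\begin{lem}
  \label{local}
  Under the hypotheses of Theorem~\ref{main}, and for every $q\le Q$,
  we have $g(q)\ge0$ and
  \begin{equation*}
    \sum_{a\mode q}|S(a/q)|^2\ge g(q)|S(0)|^2.
  \end{equation*}
\end{lem}

\begin{proof}
  For $x\in q^{-1}\mathbb{Z}$, put
  $h(x)=|\K_q|^{-1}\sum_{b\in\K_q}e(-bx)$. When $n\in\K_q$ and $d|q$,
  orthogonality and the Johnsen--Gallagher condition give
  \begin{equation*}
    \sum_{a\bmod d}h(a/d)e(na/d)
    =\frac{d}{|\K_q|}\,\#\{b\in\K_q: b\equiv n\bmod d\}
    =\frac{d}{|\K_d|}.
  \end{equation*}
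  We group the fractions $a/d$ by their reduced denominator. M\"obius
  inversion and~\eqref{defg} then yield
  \begin{equation}
    \label{identity}
    \sum_{a\mode q}h(a/q)e(na/q)=g(q)\qquad(n\in\K_q).
  \end{equation}
  Averaging \eqref{identity} over $n\in\K_q$ gives
  $\sum_{a\mode q}|h(a/q)|^2=g(q)$. Summing it against $u_n$ gives
  $\sum_{a\mode q}h(a/q)S(a/q)=g(q)S(0)$. Cauchy's inequality now
  proves the lemma.
\end{proof}

\section{An elementary function}

For $t>0$, we define
\begin{equation*}
  w_t(x)=\exp\bigl(-2t\dist(x,I)\bigr),
  \qquad
  \hat{w}_t(\beta)=\int_{-\infty}^{\infty}w_t(x)e(\beta x)\,dx.
\end{equation*}
Thus $w_t=1$ on $I$, and $w_tw_{t'}=w_{t+t'}$.

\begin{lem}
  \label{fourier}
  We have $\hat{w}_t(0)=N+1/t$, and
  $|\hat{w}_t(\beta)|\le t/(\pi\beta)^2$ when $\beta\neq0$.
\end{lem}

\begin{proof}
  Each of the two tails of $w_t$ has integral $1/(2t)$, which proves
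  the first claim. For the second one, put $s=2\pi i\beta$. On
  integrating over $I$ and over the two tails, we get
  \begin{align*}
    \hat{w}_t(\beta)
    &=\frac{e^{s(M+N)}-e^{sM}}{s}+\frac{e^{s(M+N)}}{2t-s}+\frac{e^{sM}}{2t+s}
    \\&=\frac{2t}{s}\biggl(\frac{e^{s(M+N)}}{2t-s}-\frac{e^{sM}}{2t+s}\biggr).
  \end{align*}
  As $s$ is purely imaginary, we have $|2t\pm s|\ge|s|$, and so
  $|\hat{w}_t(\beta)|\le 4t/|s|^2$.
\end{proof}

The Poisson summation formula holds for any continuous function $f$
such that $f(x)$ and $\hat f(x)$ are both $O((1+|x|)^{-2})$; see
\cite[Chapter~VII, \S2]{SteinWeiss}. By Lemma~\ref{fourier}, it applies
to $w_t(x)e(\alpha x)$ for every real $\alpha$, and gives
\begin{equation}
  \label{poisson}
  \sum_{n\in\mathbb{Z}}w_t(n)e(n\alpha)
  =\sum_{m\in\mathbb{Z}}\hat{w}_t(\alpha+m).
\end{equation}

\section{An $\ell^2$-norm}

Let $\F$ be the set of rationals in $(0,1]$ with denominator at
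most~$Q$. We always write its elements in lowest terms, as $r=a/q$, and
we let $q'$ be the denominator of~$r'$. In $\ell^2(\mathbb{Z})$,
equipped with $\langle u,v\rangle=\sum_nu_n\overline{v_n}$, we consider
the vectors
\begin{equation*}
  \varphi_r(n)=w_{1/(qQ)}(n)\,e(-nr)\qquad(r\in\F).
\end{equation*}
We also set $\Delta_q=N+\frac34q(q+Q)$.

\begin{lem}
  \label{norm}
  For any complex numbers $(z_r)_{r\in\F}$, we have
  \begin{equation*}
    \Bigl\|\sum_{r\in\F}z_r\varphi_r\Bigr\|^2\le\sum_{r\in\F}\Delta_q|z_r|^2.
  \end{equation*}
\end{lem}

\begin{proof}
  We expand the square and use
  $2|z_rz_{r'}|\le\frac{q}{q'}|z_r|^2+\frac{q'}{q}|z_{r'}|^2$. By
  symmetry, it is enough to prove that, for each $r=a/q\in\F$,
  \begin{equation*}
    R:=\sum_{r'\in\F}\frac{q}{q'}\,|\langle\varphi_r,\varphi_{r'}\rangle|
    \le\Delta_q.
  \end{equation*}
  By~\eqref{poisson}, we have
  \begin{equation*}
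    \langle\varphi_r,\varphi_{r'}\rangle
    =\sum_{m\in\mathbb{Z}}\hat{w}_t(r'+m-r),
    \quad\text{where}\quad
    t=\frac1{qQ}+\frac1{q'Q}=\frac{q+q'}{qq'Q}.
  \end{equation*}
  As $r'$ and $m$ vary, $r'+m$ runs exactly once through all the reduced
  fractions $a'/q'$ with $a'\in\mathbb{Z}$ and $1\le q'\le Q$. Put
  $k=a'q-aq'$, so that $r'+m-r=k/(qq')$, and apply
  Lemma~\ref{fourier}. The only fraction with $k=0$ is $a/q$ itself,
  and it contributes $N+qQ/2$ to our bound for~$R$. Any other fraction
  contributes at most
  \begin{equation*}
    \frac{q}{q'}\cdot\frac{q+q'}{qq'Q}\cdot\frac{(qq')^2}{\pi^2k^2}
    =\frac{q^2(q+q')}{\pi^2k^2Q}.
  \end{equation*}

  Fix $k\neq0$. Then $q'$ determines $a'$. Moreover
  $aq'\equiv-k\bmod q$ and $(a,q)=1$, so $q'$ lies in a single class
  modulo~$q$. Summed over all the members $q'$ of this class in $[1,Q]$,
  the identity
  \begin{equation*}
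    2q(q+q')=(q'+q)(q'+2q)-q'(q'+q)
  \end{equation*}
  telescopes, and gives $\sum_{q'}(q+q')\le(Q+q)(Q+2q)/(2q)$. Since
  $\sum_{k\neq0}k^{-2}=\pi^2/3$, we conclude that
  \begin{equation*}
    R\le N+\frac{qQ}{2}+\frac{q(Q+q)(Q+2q)}{6Q}
    =\Delta_q-\frac{q(Q-q)(Q+4q)}{12Q}\le\Delta_q.
    \qedhere
  \end{equation*}
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{analytic}}

\begin{proof}[Proof of Theorem~\ref{analytic}]
  Extend $u=(u_n)$ by zero outside $I$. Every cut-off equals $1$
  on~$I$, so $\langle u,\varphi_r\rangle=S(r)$. Let
  $T=\sum_{r\in\F}|S(r)|^2/\Delta_q$ be the sum to be bounded, and
  choose $z_r=S(r)/\Delta_q$. By Cauchy's inequality and
  Lemma~\ref{norm},
  \begin{equation*}
    T^2=\Bigl|\Bigl\langle u,\sum_{r\in\F}z_r\varphi_r\Bigr\rangle\Bigr|^2
    \le\|u\|^2\sum_{r\in\F}\Delta_q|z_r|^2=\|u\|^2\,T.
  \end{equation*}
  Hence $T\le\|u\|^2$.
\end{proof}

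\begin{proof}[Proof of Theorem~\ref{main}]
  Inserting Lemma~\ref{local} in Theorem~\ref{analytic} gives
  $L(Q)|S(0)|^2\le\sum_n|u_n|^2$. We may divide by $L(Q)$, because
  $g\ge0$ and $g(1)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classical}]
  Let $\K_q$ be the set of classes modulo $q$ that avoid
  $\mathcal{L}_p$ for every $p|q$. By the Chinese Remainder Theorem,
  this sequence satisfies the hypotheses of Theorem~\ref{main}. As
  $|\K_{p^\nu}|=p^{\nu-1}(p-|\mathcal{L}_p|)$ for $\nu\ge1$, we have
  $g(p)=|\mathcal{L}_p|/(p-|\mathcal{L}_p|)$, and $g(p^\nu)=0$ for
  $\nu\ge2$. It remains to take for $(u_n)$ the characteristic function
  of the sifted set.
\end{proof}

\end{document}
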